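\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\E{\mathbb{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\av{\operatorname{av}}
\newcommand\hgt{\operatorname{ht}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Zeroes in fractional weight]{Decorrelation of Fourier coefficients in fractional weight, and the Riemann hypothesis for the two-variable zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $w>0$, let
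$$ Z(w,s) \coloneqq \int_0^\infty \left(\theta(it^2)^w-1\right) t^{s}\,\frac{dt}{t}, $$
where $\theta$ is the Jacobi theta function. This is the two-variable zeta function of $\Q$ studied by Lagarias and Rains. It is symmetric about the line $\Re s=w/2$, and for $w=1,2$ it gives the zeta functions of $\Q$ and $\Q(i)$. We show that its Riemann hypothesis is false for every other $w>0$, so that the associated de Bruijn--Newman constant is strictly positive.

The main case follows from a general theorem. If $f$ is a square-integrable modular form of real weight $k\notin\frac12\Z$, with a theta or eta multiplier, then a positive proportion of the zeroes of its Dirichlet series lie off the critical line. The proof rests on a spectral gap, uniform in the level, for the Laplacian twisted by real powers of modular units.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ and $\eta$ denote the functions
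$$ \theta(z)\coloneqq\sum_{n\in\Z}e^{\pi i n^2z},\qquad \eta(z)\coloneqq e^{\pi iz/12}\prod_{n\ge1}(1-e^{2\pi inz}) $$
on the upper half-plane $\HH$. Neither vanishes, so their real powers are defined. For $w>0$ write $\theta(z)^w=\sum_{n\geq 0} r_w(n)e^{\pi inz}$, and put
\begin{equation}\label{Z-def}
 Z(w,s)\coloneqq\int_0^\infty\left(\theta(it^2)^w-1\right)t^s\,\frac{dt}{t}=\frac12\pi^{-s/2}\Gamma\left(\frac s2\right)\sum_{n\ge1}\frac{r_w(n)}{n^{s/2}}
\end{equation}
for large $\Re s$. This is the two-variable zeta function of van der Geer and Schoof \cite{gs} for the field $\Q$. One may regard it as the Epstein zeta function of $\Z^w$ in a real dimension $w$. The function $s(s-w)Z(w,s)$ is entire in $s$ and invariant under $s\mapsto w-s$. Lagarias and Rains \cite{lr} showed that its zeroes lie in a vertical strip and obey a Riemann--von Mangoldt formula. For $w=1,2$, the statement that they all lie on $\Re s=w/2$ is the Riemann hypothesis (RH) for $\Q$ and $\Q(i)$ respectively. We consider the question of whether this statement can hold for any other $w$.

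The question has a heat flow formulation. The function $G(v)\coloneqq e^{wv/2}\theta(ie^{2v})^w$ is even, and $\Phi_w\coloneqq G''-\frac{w^2}{4}G$ decays doubly exponentially. At $t=0$ the integral
$$ \int_\R e^{tv^2}\Phi_w(v)e^{ixv}\,dv $$
equals $s(s-w)Z(w,s)$ with $s=\frac w2+ix$. By \cite[Theorem 13]{debr} and Hurwitz's theorem, there is a \emph{de Bruijn--Newman constant} $\Lambda_w\in[-\infty,\infty)$ such that the integral has only real zeroes $x$ exactly when $t\ge\Lambda_w$. Newman \cite{newman} conjectured that $\Lambda_1\ge0$. Rodgers and Tao \cite{rt} proved this, and Dobner \cite{dobner} generalized it to the extended Selberg class; see \cite{realdim} for Newman's conjecture in real dimension. A bound $\Lambda_w\geq 0$ leaves RH undecided. Our first result decides it outside the two classical cases.

\begin{theorem}[The two-variable zeta function]\label{main}
Let $w>0$ with $w\ne1,2$. Then $Z(w,\cdot)$ has infinitely many zeroes with $\Re s>w/2$, and hence $\Lambda_w>0$. If $w<2$, the number of such zeroes with $0<\Im s\le T$ is $\gg_w T\log T$ for all large $T$.
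\end{theorem}

The case $w>2$, which includes the Epstein zeta functions of sums of three or more squares (see \cite{steuding}), follows from a classical growth argument. The substance of the theorem is the range $w<2$. Note that if the zeroes for $w=1$ are simple and on the line, then the height of the first zero off the line tends to infinity as $w\to1$.

We deduce this range from a result on modular forms. Let $\vartheta(z)$ be $\theta(2Pz)$ or $\eta(Pz)$ for some positive integer $P$. We call a non-zero holomorphic function $f(z)=\sum_{n\ge0}a_ne^{2\pi inz}$ an \emph{admissible form of weight $k>0$} if
\begin{itemize}
\item[(i)] $f/\vartheta^{2k}$ is invariant under a congruence subgroup of $\mathrm{SL}_2(\Z)$, and $f$ is holomorphic at the cusps as a form of weight $k$;
\item[(ii)] either $f$ is a cusp form, or $k<1$.
\end{itemize}
Condition (ii) makes $f$ square-integrable. Examples include $\theta(2z)^w$ for $0<w<2$ and, after rescaling $z$, every cusp form of positive rational weight on the full modular group with a unitary multiplier system. Put
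$$ A(n)\coloneqq a_nn^{-(k-1)/2},\qquad L(s)\coloneqq\sum_{n\ge1}\frac{A(n)}{n^s}, $$
so that the critical line is $\Re s=\frac12$. Let $N_f(\sigma,T)$ be the number of zeroes of $L$ with $\Re s>\sigma$ and $0<\Im s\le T$.

\begin{theorem}[Zeroes off the critical line]\label{zeroes}
Let $f$ be admissible of weight $k\notin\frac12\Z$. There is a constant $C=C(f)$ such that
$$ N_f\left(\frac12+\eps,T\right)\ge\frac{T}{C\eps}\qquad\text{whenever } T\geq 2 \text{ and } \frac{C}{\log T}\le\eps\le\frac1C. $$
\end{theorem}

There are $O(T\log T)$ zeroes up to height $T$ in any vertical strip, so a positive proportion of the zeroes lie off the line.

Recall that $\varphi(s)=\sum a_nn^{-s}$ has \emph{signature} $(2,k,\pm1)$ in the sense of Hecke \cite{hecke} if $(s-k)\varphi(s)$ is entire of finite order and $\pi^{-s}\Gamma(s)\varphi(s)$ is multiplied by $\pm1$ under $s\mapsto k-s$.

\begin{corollary}[Hecke's Dirichlet series]\label{hecke-cor}
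Let $k>0$ with $k\notin\frac12\Z$. Every non-zero Dirichlet series of signature $(2,k,\pm1)$ has infinitely many zeroes with $\Re s>k/2$. If $k<1$, or if the series is entire, there are $\gg T\log T$ of them up to height $T$.
\end{corollary}

Davenport and Heilbronn \cite{dh} found zeroes in the half-plane of absolute convergence for Epstein zeta functions of class number greater than one. Conrey and Ghosh \cite{cg} studied the series attached to integer powers of $\eta$, and found such zeroes for $\eta^{48}$. Booker and Thorne \cite{bt} treated general combinations of automorphic $L$-functions. These arguments start by writing the series as a finite combination of Euler products, and no such expression is available in our setting. In half-integral weight, which we do not treat, Yoshida \cite{yoshida} found zeroes off the line numerically.

Our argument instead uses the \emph{absence} of multiplicative structure, in the following form.

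\begin{theorem}[Decorrelation]\label{decor}
Let $f$ be admissible of weight $k\notin\frac12\Z$. There are $\kappa>0$, a positive integer $Q$, and a positive continuous function $V(x)\ll x^ke^{-x}$ on $(0,\infty)$ such that
$$ \sum_{n\ge1}\frac{A(hn)\overline{A(ln)}}{n}V\left(\frac nX\right)=\mathfrak c(h)1_{h=l}+O\left((hl)^3X^{-\kappa}\right) $$
for all positive integers $h,l$ and all $X\ge1$. Here $\mathfrak c(h)\ge0$ depends only on $\gcd(h,Q)$, and $\mathfrak c(1)>0$.
\end{theorem}

For fixed $h,l$ this is a Rankin--Selberg computation; the difficulty is to make $\kappa$ independent of $h$ and $l$. That requires a spectral gap for a family of non-congruence characters, which we prove in Section \ref{gap-sec}. No such gap holds for arbitrary characters \cite{selberg}. Theorem \ref{decor} is then proved in Section \ref{decor-sec}. The use of correlations between dilates to detect multiplicative structure is familiar from the Daboussi--K\'atai criterion; see \cite{bsz}.

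Informally, Theorem \ref{decor} says that small primes have no influence on the mean square of $L(\frac12+\eps+it)$. In Section \ref{model-sec} we deduce that, in the usual random model, the mean of $\log|L|$ is $\frac12\log\frac1\eps+O(1)$. Without zeroes this mean would be linear in $\eps$, as in the theory of Jessen and Tornehave \cite{jt}. Section \ref{transfer-sec} shows that the model is accurate as soon as $\eps\log T\to\infty$, and Section \ref{final-sec} completes the proofs.

\section{Notation}

We write $z=x+iy$ and $e(z)\coloneqq e^{2\pi iz}$. Implied constants may depend on $f$, or in Section \ref{gap-sec} on $\vartheta$ and $u$. The letter $c$ denotes a positive constant that may vary. We let $\Gamma(M)$ be the principal congruence subgroup of level $M$, let $\nabla$ be the hyperbolic gradient, and put
$$ \hgt(z)\coloneqq\max_{\gamma\in\mathrm{SL}_2(\Z)}\Im\gamma z. $$
Fix $N\ge3$ such that $\vartheta^2$ is a form of weight one for $\Gamma(N)$ with trivial multiplier, and such that $f/\vartheta^{2k}$ is $\Gamma(N)$-invariant.

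An integer is \emph{$Y$-smooth} if all its prime factors are at most $Y$, and \emph{$Y$-rough} if they all exceed $Y$. We let $\chi$ be the completely multiplicative function whose values at the primes are independent and uniform on the unit circle, and we write $\chi_t(n)\coloneqq n^{-it}$.

\section{A uniform spectral gap}\label{gap-sec}

Let $\cC$ be the space of measurable functions on $\HH$ that are invariant under some $\Gamma(M)$. For $\phi\in\cC$, let $\av\phi$ be its mean over $\Gamma(M)\backslash\HH$. This is independent of $M$, and is unchanged by composition with an element of $\mathrm{GL}_2^+(\Q)$. Whenever $|\phi|\in\cC$ we write $\|\phi\|\coloneqq(\av|\phi|^2)^{1/2}$.

We use two known results. First, Selberg's bound $\lambda_1\ge3/16$ \cite{selberg} gives
\begin{equation}\label{selberg}
\|\phi-\av\phi\|\le3\|\nabla\phi\|
\end{equation}
for locally Lipschitz square-integrable $\phi\in\cC$. Second, we use the equidistribution of Hecke points \cite[Theorem 1.1]{cou}. Fix $M$, and let $g_j\in\mathrm{SL}_2(\Q)$ be such that the number of cosets in $\Gamma(M)\backslash\Gamma(M)g_j\Gamma(M)$ tends to infinity. If $T_{g_j}$ denotes the average over these cosets, then
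\begin{equation}\label{hecke-points}
\|T_{g_j}\phi-\av\phi\|\to0\qquad\text{for each }\phi\in L^2(\Gamma(M)\backslash\HH).
\end{equation}

Let $\mathcal A$ be the group of maps $z\mapsto az+b$ with $a\in\Q_{>0}$ and $b\in\Q$, and write $\tau_b(z)\coloneqq z+b$. Fix a holomorphic branch of $\log\vartheta$. For $g\in\mathcal A$ and $u\in\R$ define
$$ \ell_g(z)\coloneqq\log\vartheta(gz)-\log\vartheta(z),\qquad e_g^u\coloneqq\exp(iu\Im\ell_g). $$
If $g(z)=(lz+a)/h$ with integers $a$ and $h,l\geq 1$, then $g\Gamma(Nhl)g^{-1}\subset\Gamma(N)$. Hence $e^{2\ell_g}$ is $\Gamma(Nhl)$-invariant, and
\begin{equation}\label{character}
e_g^u(\gamma z)=\nu_g(\gamma)e_g^u(z)\qquad(\gamma\in\Gamma(Nhl))
\end{equation}
for a character $\nu_g$ with values in $e^{\pi iu\Z}$. A \emph{$(u,g)$-section} is a locally Lipschitz function in $e_g^u\cC$.

\begin{theorem}[Uniform gap]\label{gap}
Let $u\in\R\setminus\Z$. There are a positive integer $Q$ and a constant $c>0$ with the following property. If $g\in\mathcal A$ is not a translation by an element of $Q^{-1}\Z$, then $\|\nabla\phi\|\ge c\|\phi\|$ for every $(u,g)$-section $\phi$ with $\|\phi\|<\infty$.
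\end{theorem}

It is convenient to work with a quantity that behaves well under products. For sections with $|\phi|\le1$ put
$$ \cE(\phi)\coloneqq\|\nabla\phi\|+\|1-|\phi|\|, $$
and let $\delta_u(g)$ be the infimum of $\cE(\phi)$ over all such $(u,g)$-sections.

\begin{lemma}[Basic properties]\label{basic}\leavevmode
\begin{itemize}
\item[(i)] We have $\cE(\phi\phi')\le\cE(\phi)+\cE(\phi')$. If $\phi\in\cC$, then $|\av\phi|\ge1-3\cE(\phi)$.
\item[(ii)] We have $\delta_u(g)\|\phi\|\le7\|\nabla\phi\|$ for every square-integrable $(u,g)$-section $\phi$.
\item[(iii)] We have $\delta_u(gg')\le\delta_u(g)+\delta_u(g')$, $\delta_u(g^{-1})=\delta_u(g)$, and $\delta_u(\tau_1)=0$.
\item[(iv)] We have $\delta_{u+u'}\le\delta_u+\delta_{u'}$ and $\delta_{u+2}=\delta_u$. Also $\sup_g\delta_u(g)\to0$ as $u\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) follows from the product rule, the inequality $1-ab\le(1-a)+(1-b)$ on $[0,1]^2$, and \eqref{selberg}.

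For (ii), normalize $\|\phi\|=1$. Applying \eqref{selberg} to $|\phi|$ gives $\|1-|\phi|\|\le6\|\nabla\phi\|$. Now compose $\phi$ with the nearest point projection onto the closed unit disc.

Claim (iii) follows from the identity $e_{gg'}^u=(e_g^u\circ g')e_{g'}^u$, since $g'$ is an isometry and $\ell_{\tau_1}$ is constant.

The first two assertions of (iv) hold because $e_g^{u+u'}=e_g^ue_g^{u'}$ and $e_g^2\in\cC$. For the last, let $\Theta\coloneqq y^{1/4}|\vartheta|\in\cC$. By the Cauchy--Riemann equations,
$$ |\nabla\Im\ell_g|=|\nabla\Re\ell_g|\le|\nabla\log\Theta|+|\nabla\log\Theta|\circ g. $$
The cutoff $\beta\coloneqq\min(1,\max(0,2-\hgt/H))$ has $\cE(\beta)\ll H^{-1/2}$, and $|\nabla\log\Theta|$ is bounded on its support. Testing with $e_g^u\cdot\beta\cdot(\beta\circ g)$ gives $\delta_u(g)\ll H^{-1/2}+O_H(|u|)$, uniformly in $g$.
\end{proof}

In the next two lemmas, $u$ is rational and not an integer, and $n$ is a positive integer with $nu\in2\Z$. Thus $\nu_g^n=1$.

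\begin{lemma}[Individual translations]\label{positive}
There is a positive integer $Q$ such that $\delta_u(\tau_b)=0$ if and only if $b\in Q^{-1}\Z$.
\end{lemma}

\begin{proof}
The set of $b$ with $\delta_u(\tau_b)=0$ is a group containing $\Z$, so it suffices to show that it is finite modulo $\Z$. Fix such a $b$, and let $\nu$ be the character \eqref{character} for $g=\tau_b$, defined on $\Gamma=\Gamma(M)$.

We first show that $\nu$ is trivial on a congruence subgroup. Take a section $\phi$ with $\cE(\phi)$ small. The maps $\phi\mapsto\phi_\gamma\coloneqq\overline{\nu(\gamma)}\,\phi\circ\gamma$ define a unitary action of $\Gamma$, and some $\Gamma(M')$ acts trivially on the span of the $\phi_\gamma$. Since $\phi_\gamma\overline\phi\in\cC$, we have $|\langle\phi_\gamma,\phi\rangle|\ge1-6\cE(\phi)$.

Consider the average over $\gamma\in\Gamma/\Gamma(M')$ of the operators $\langle\cdot,\phi_\gamma\rangle\phi_\gamma$. It is positive, has trace at most $1$, and has an eigenvalue $\mu\ge(1-6\cE(\phi))^2>\frac12$. This eigenvalue is therefore simple. The operator commutes with the action, so a unit eigenvector $\psi$ transforms by a character $\rho$ of $\Gamma/\Gamma(M')$, and $|\langle\phi,\psi\rangle|^2=\mu$. It follows that the average $\phi'$ of $\overline{\rho(\gamma)}\phi_\gamma$ satisfies
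$$ \|\phi'\|\ge\tfrac12,\qquad\|\nabla\phi'\|\le\cE(\phi),\qquad\phi'\circ\gamma=\nu(\gamma)\rho(\gamma)\phi'. $$
Only finitely many characters of $\Gamma$ have congruence kernel, because $\mathrm{SL}_2(\Z_p)$ is perfect for $p\ge5$ and its open subgroups have finite abelianization for every $p$. If $\nu\rho\ne1$, then $\phi'$ has mean zero on the finite cover $\ker(\nu\rho)\backslash\HH$. The Poincar\'e inequalities on these finitely many surfaces then bound $\cE(\phi)$ from below. Hence $\nu\rho=1$ once $\cE(\phi)$ is small enough, as claimed.

Consequently $e^{u\ell_{\tau_b}}$ is a modular function for a congruence subgroup, holomorphic on $\HH$. Up to a constant factor it equals $S(\zeta q)/S(q)$, where $q=e(z)$, $\zeta=e(b)$, and $S\in1+q\Q[[q]]$ is $\vartheta^u$ divided by its leading power of $q$. Cusp forms on congruence subgroups with algebraic coefficients have bounded denominators \cite[Theorem 3.52]{shimura}. Multiplying by a power of $\eta^{24}$, we see that $S(\zeta q)/S(q)$ has bounded denominators. Its $n$th power has algebraic integer coefficients. The Gauss norm at each prime is multiplicative on bounded power series, so $S(\zeta q)/S(q)$ itself has algebraic integer coefficients.

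On the other hand, $S$ begins $1+2uq^P+2u(u-1)q^{2P}$ in the theta case and $1-uq^P$ in the eta case. As $u\notin\Z$, there are a prime $p$ and a least index $j$ such that the coefficient $s_j$ of $S$ is not $p$-integral. The $j$th coefficient of $S(\zeta q)/S(q)$ is $(\zeta^j-1)s_j$ plus a $p$-integral number. So $(\zeta^j-1)/p$ is an algebraic integer, and taking its norm forces $\zeta^j=\pm1$. Since $j$ does not depend on $b$, the lemma follows.
\end{proof}

\begin{lemma}[Rounding]\label{round}
If $\phi$ is a $(u,g)$-section with $|\phi|\le1$, there is another such section $\phi'$ with
$$ \cE(\phi')\ll\cE(\phi),\qquad\av|\nabla\phi'|\ll\cE(\phi)^2. $$
\end{lemma}

\begin{proof}
We have $\phi^n\in\cC$. After multiplying $\phi$ by a unimodular constant, \eqref{selberg} and Lemma \ref{basic}(i) give $\|\phi^n-1\|\le6n\cE(\phi)$. Fix a Lipschitz self-map $R$ of the closed unit disc that commutes with multiplication by $n$th roots of unity and equals $1$ near $1$. Then $\phi'\coloneqq R\circ\phi$ is a $(u,g)$-section, and $|\nabla\phi'|\ll|\nabla\phi|$. By Chebyshev's inequality, $\phi'$ is unimodular and locally constant outside a set of normalized measure $O(\cE(\phi)^2)$. Both bounds follow, the second by Cauchy--Schwarz.
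\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By Lemma \ref{basic}(ii), it suffices to show that $\delta_u(g)\gg1$.

Suppose first that $u$ is rational and that $g$ is a translation. Take $Q$ from Lemma \ref{positive}. If the claim fails, there are $b_j$ with $0<\delta_u(\tau_{b_j})\to0$, and their denominators $d_j$ must tend to infinity. Choose $(u,\tau_{b_j})$-sections $\psi_j$ with $\cE(\psi_j)\to0$.

Fix a term $b$ of this sequence for which $\delta\coloneqq\delta_u(\tau_b)$ is small. Lemma \ref{round} gives a $(u,\tau_b)$-section $\phi$ with $\cE(\phi)\ll\delta$ and $\av|\nabla\phi|\ll\delta^2$. It transforms by $\nu=\nu_{\tau_b}$ under some fixed $\Gamma(M)$. Since translations commute,
$$ \phi_j(z)\coloneqq\psi_j(z)\,\phi(z+b_j)\,\overline{\psi_j(z+b)} $$
is again a $(u,\tau_b)$-section. Let $\tilde\phi_j$ be the average of $\overline{\nu(\gamma)}\,\phi_j\circ\gamma$ over $\gamma\in\Gamma(M)$; this is a finite average. By Lemma \ref{basic}(i),
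$$ \|\tilde\phi_j\|\ge|\av(\tilde\phi_j\overline\phi)|=|\av(\phi_j\overline\phi)|\ge1-6\cE(\phi)-6\cE(\psi_j)\ge\tfrac12 $$
for large $j$. By the product rule,
$$ \|\nabla\tilde\phi_j\|\le2\cE(\psi_j)+\bigl\|T_{\tau_{b_j}}|\nabla\phi|\bigr\|. $$
The conjugate of $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$ by $\tau_{b_j}$ is integral only if $d_j^2\mid m$. So this Hecke operator has at least $d_j^2/M$ cosets, and \eqref{hecke-points} applies. Letting $j\to\infty$ in Lemma \ref{basic}(ii), we obtain
$$ \delta\le14\av|\nabla\phi|\ll\delta^2. $$
This is impossible for small positive $\delta$, which settles the case of translations.

Next let $g(z)=az+b$ with $a\ne1$. For one of the choices $j=\pm Q$, the denominator of $a^j$ exceeds $Q$. As $g^j\tau_1g^{-j}=\tau_{a^j}$, we get $2Q\delta_u(g)\ge\delta_u(\tau_{a^j})\gg1$.

Finally let $u$ be irrational. Take $Q$ and $c$ such that $\delta_{1/2}(g)\ge c$ for all $g$ allowed in the theorem. Choose $j\ge1$ with $ju+v\equiv\frac12\pmod 2$, where $v$ is so small that $\sup_g\delta_v(g)\le c/2$. Lemma \ref{basic}(iv) then gives $\delta_u(g)\ge c/(2j)$.
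\end{proof}

\section{Elementary estimates}

From here through the proof of Theorem \ref{zeroes}, $f$ is admissible of weight $k\notin\frac12\Z$. Put $F(z)\coloneqq y^{k/2}f(z)$. Admissibility gives
\begin{equation}\label{growth}
|F(z)|^2\ll\hgt(z)^\alpha
\end{equation}
for some fixed $0<\alpha<1$. By Hecke's argument, $L$ continues meromorphically, with at most a simple pole at $\frac{k+1}{2}$, and grows polynomially in vertical strips.

\begin{lemma}[Elementary estimates]\label{elem}\leavevmode
\begin{itemize}
\item[(i)] For $0<y\le1\le H$, the set of $x\in[0,1]$ with $\hgt(x+iy)>H$ has measure $O(1/H)$.
\item[(ii)] We have $\sum_{n\le X}|A(n)|^2\ll X$.
\item[(iii)] For $T\ge2$ and $0<\eps\le k/4$, we have $\int_{-T}^T|L(\frac12+\eps+it)|^2\,dt\ll T/\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\hgt(x+iy)>H$, then $|mx+d|<\sqrt{y/H}$ for some integers $d$ and $1\le m<(yH)^{-1/2}$. Summing over $m$ gives (i). Hence $\int_0^1|F(x+iy)|^2dx\ll1$ for $y\le1$, and (ii) follows from Parseval's identity and dyadic summation.

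For (iii), let $f_1(z)\coloneqq f(z)-(1+2^k)f(2z)+2^kf(4z)$. This combination cancels the constant terms at both $\infty$ and $0$. Consider a ray $z=re^{i\beta}$ with $\beta=1/T$ or $\beta=\pi-1/T$. On it we have $f_1\ll e^{-cr/T}$ for $r\ge T$, and $f_1\ll r^{-k}e^{-c/(rT)}$ for $r\le1/T$.

In the remaining range, $\hgt^\alpha$ has bounded mean on each dyadic piece of the ray. For $r\ge1$ this follows from (i), by moving each point a bounded hyperbolic distance to a horizontal segment. For $r\le1$ we first apply $z\mapsto-1/z$. So with $\sigma\coloneqq\frac k2+\eps$, the bound \eqref{growth} gives
$$ \int_0^\infty|f_1(re^{i\beta})|^2r^{2\sigma}\frac{dr}r\ll T^{2\sigma}+T^k\int_{1/T}^Tr^{2\eps}\frac{dr}r\ll\frac{T^{2\sigma}}\eps. $$
The Mellin transform of $f_1(re^{i\beta})$ is
$$ (2\pi)^{-s}e^{i(\pi/2-\beta)s}\,\Gamma(s)(1-2^{-s})(1-2^{k-s})\,L\left(s-\tfrac{k-1}2\right). $$
The factors $1-2^{-s}$ and $1-2^{k-s}$ are bounded away from zero on $\Re s=\sigma$. Plancherel's theorem for the two rays and Stirling's formula now give
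$$ \int_{-T}^T\left|L\left(\tfrac12+\eps+it\right)\right|^2(1+|t|)^{2\sigma-1}dt\ll T^{2\sigma}/\eps. $$
Dyadic summation yields (iii).
\end{proof}

\section{Proof of Theorem \ref{decor}}\label{decor-sec}

Fix a smooth $\psi\ge0$ of integral $1$ supported in $[-2,-1]$, and put $\psi_1\coloneqq\psi*1_{[0,1]}$. For a function $W$ on $\HH$ that is periodic in $x$, let $W_0(v)$ be the mean of $W(x+ie^v)$ over $x$, and define
$$ \langle W\rangle_X\coloneqq\int_\R\psi_1(v)W_0(v-\log X)\,dv. $$

\begin{lemma}[Horocycle averages]\label{horo}
Let $M\geq 3$ and $X\geq 1$. Let $W$ be bounded and measurable, of period $M$ in $x$, and transforming under $\Gamma(M)$ by a unitary character. Suppose that $W$ lies in the spectral subspace $[c,\infty)$ of the Laplacian. Then $\langle W\rangle_X\ll M^2X^{-\kappa_0}\sup|W|$, where $\kappa_0>0$ depends only on $c$.
\end{lemma}

\begin{proof}
Put $\beta_1(v)\coloneqq e^{v/2}\psi(v+\log X)$ and $\beta(v)\coloneqq\beta_1(v)+\beta_1(-v)$. Let $K$ be the invariant integral operator with Selberg transform $\int\beta(v)e^{irv}dv$; see \cite[\S1.8]{iwaniec}. This transform is $O(X^{|\Im r|-1/2})$, which is $O(X^{-\kappa_0})$ when $\frac14+r^2\ge c$. Hence $\|KW\|\ll X^{-\kappa_0}\sup|W|$. Since $K$ commutes with horizontal translations,
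$$ (KW)_0(v_0)=\int\beta(v)e^{-v/2}W_0(v_0+v)\,dv=\int\psi(v)W_0(v_0+v-\log X)\,dv+O\left(\frac{\sup|W|}X\right). $$
Now integrate over $0<v_0<1$. The box $0<x<M$, $1<y<e$ embeds in $\Gamma(M)\backslash\HH$, which has area $O(M^3)$. So the left-hand side contributes $O(M^2\|KW\|)$, and the claim follows.
\end{proof}

Take $Q$ from Theorem \ref{gap} with $u=2k$. For $g(z)=(lz+a)/h$ put $W_g\coloneqq(F\circ g)\overline F$. This is $e_g^u$ times a $\Gamma(Nhl)$-invariant function, and it has period $h$. We claim that for $X\ge1$,
\begin{equation}\label{Wg}
\langle W_g\rangle_{lX}=c_g+O\left((hl)^2X^{-\kappa}\right),
\end{equation}
where $c_g=0$ unless $g$ is a translation by an element of $Q^{-1}\Z$.

Let $W'$ be the restriction of $W_g$ to the set where $\hgt(z)$ and $\hgt(gz)$ are both at most $H$. By \eqref{growth}, $W'\ll H$. In the average $\langle\cdot\rangle_{lX}$, both $\Im z$ and $\Im gz$ are at most $1$. So Lemma \ref{elem}(i) gives $\langle|W_g-W'|\rangle_{lX}\ll H^{\alpha-1}$. We also have $\av|W_g-W'|\ll H^{\alpha-1}$.

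If $g$ is not one of the excluded translations, Theorem \ref{gap} allows us to apply Lemma \ref{horo} to $W'$. Choosing $H=X^{\kappa_0/2}$ gives \eqref{Wg} with $c_g=0$. The excluded translations yield only finitely many functions $W_g$, all of level $NQ^2$. For each of them, the spectrum below $\frac14$ is discrete and the kernel of the Laplacian contains only constants. The same argument then gives \eqref{Wg}, with $c_g=\av W_g$ if the character is trivial and $c_g=0$ otherwise.

Next, we have
$$ \frac1h\sum_{a=0}^{h-1}F\left(\frac{z+a}h\right)=a_0\left(\frac yh\right)^{k/2}+\frac1{\sqrt h}\sum_{n\ge1}\frac{A(hn)}{\sqrt n}(ny)^{k/2}e(nz). $$
Multiply this by the conjugate of the same identity for $l$, and apply $\langle\cdot\rangle_X$. Writing
$$ V(x)\coloneqq\int\psi_1(v)(xe^v)^k\exp(-4\pi xe^v)\,dv,\qquad g_{a,b}(z)\coloneqq\frac{lz+a-b}h, $$
we obtain
$$ \frac1{\sqrt{hl}}\sum_{n\ge1}\frac{A(hn)\overline{A(ln)}}nV\left(\frac nX\right)=\frac1{hl}\sum_{a=0}^{h-1}\sum_{b=0}^{l-1}\langle W_{g_{a,b}}\rangle_{lX}+O(X^{-k}). $$
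Theorem \ref{decor} now follows from \eqref{Wg}, with $\mathfrak c(h)$ equal to the sum of $c_{\tau_b}$ over $b\in\gcd(h,Q)^{-1}\Z/\Z$. This number is a limit of non-negative sums, and $\mathfrak c(1)=\av|F|^2>0$. \qed

\medskip

We will use the theorem through the following consequence.

\begin{corollary}[Sums over rough numbers]\label{sieve}
There are a constant $C_0\ge1$ and a divisor $d_0$ of $Q$ with the following properties.
\begin{itemize}
\item[(i)] If $X\ge d^{C_0}$, then $\sum_{X\le n<2X,\ d\mid n}|A(n)|^2/n\ll1/d$.
\item[(ii)] Let $M\ge Y\ge2Q$ and $X\ge M^{C_0}$, let $|x_m|\le1$, and put
$$ \Sigma\coloneqq\sum_{r\ Y\text{-rough}}\frac{V(r/X)}r\Bigl|\sum_{m\le M}x_mA(mr)\Bigr|^2. $$
Then
$$ \frac c{\log Y}\sum_{\gcd(m,Q)=d_0}|x_m|^2-O(X^{-\kappa/2})\le\Sigma\ll\frac1{\log Y}\sum_m|x_m|^2+X^{-\kappa/2}. $$
\end{itemize}
\end{corollary}

\begin{proof}
Claim (i) is the case $h=l=d$ of Theorem \ref{decor}.

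For (ii), we sieve the primes $p\le Y$ with $p\nmid Q$ by the fundamental lemma \cite[Lemma 6.3]{ik}. It provides upper and lower bound weights $|\lambda_d^\pm|\le1$, supported on $d\le Y^{O(1)}$ coprime to $Q$, with $\sum_d\lambda_d^\pm/d\asymp1/\log Y$. We remove the primes dividing $Q$ by M\"obius inversion. Expanding the square and applying Theorem \ref{decor}, we find that $\Sigma$ lies between the two quantities
$$ \Bigl(\sum_d\frac{\lambda_d^\pm}d\Bigr)\sum_m|x_m|^2\mathfrak c^*(m)+O(M^{O(1)}X^{-\kappa}),\qquad\mathfrak c^*(m)\coloneqq\sum_{j\mid Q}\frac{\mu(j)}j\mathfrak c(mj). $$
The number $\mathfrak c^*(m)$ depends only on $\gcd(m,Q)$. It is non-negative, being the limit of $\sum_{\gcd(r,Q)=1}|A(mr)|^2V(r/X)/r$. If $d_0$ is the largest divisor of $Q$ with $\mathfrak c(d_0)>0$, then
$$ \mathfrak c^*(d_0)=\mathfrak c(d_0)\prod_{p\mid Q,\ p\nmid Q/d_0}\left(1-\frac1p\right)>0. $$
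Taking $C_0$ large gives the claim.
\end{proof}

\section{The logarithmic mean in the random model}\label{model-sec}

By Lemma \ref{elem}(ii), the series
$$ D(s)\coloneqq\sum_{n\ge1}\frac{A(n)\chi(n)}{n^s} $$
converges in mean square, locally uniformly in $\Re s>\frac12$. It therefore defines a random holomorphic function there.

\begin{proposition}[Logarithmic mean]\label{logmean}
For all small $\eps>0$ we have $\E\log|D(\frac12+\eps)|=\frac12\log\frac1\eps+O(1)$.
\end{proposition}

We will condition on the small primes, as in the work of Harper \cite{harper}. We first need a lower bound that does not depend on the number of variables.

\begin{lemma}\label{cw}
Let $P$ be an $L^2$ limit of homogeneous polynomials of degree $j$ in the variables $\chi(p)$. Then $\E\log|P|\ge\log\|P\|_2-O(j^2)$.
\end{lemma}

\begin{proof}
We may assume that $j\ge1$. Suppose first that there are finitely many variables. By subharmonicity, $\E\log|P|$ is at least the mean of $\log|P|$ over the solid unit polydisc. The $L^2$ norm $B$ of $P$ for the uniform probability measure on the polydisc is at least $2^{-j/2}\|P\|_2$. The polydisc is convex, so by the Carbery--Wright inequality \cite[Theorem 8]{cw} the set where $|P|\le aB$ has measure $O(ja^{1/j})$. Integrating this bound gives the claim. The general case follows because $P\mapsto\E\log|P|$ is upper semicontinuous on $L^2$.
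\end{proof}

\begin{proof}[Proof of Proposition \ref{logmean}]
The upper bound follows from Jensen's inequality and Lemma \ref{elem}(ii). For the lower bound, put $\sigma\coloneqq\frac12+\eps$ and $Y\coloneqq e^{1/\eps}$. In this proof $m$ is always $Y$-smooth and $r$ is always $Y$-rough. Define
$$ B(r)\coloneqq\sum_m\frac{A(mr)\chi(m)}{m^\sigma},\qquad D_j\coloneqq\sum_{\Omega(r)=j}\frac{B(r)\chi(r)}{r^\sigma},\qquad v_j\coloneqq\sum_{\Omega(r)=j}\frac{|B(r)|^2}{r^{2\sigma}}, $$
where $\Omega$ counts prime factors with multiplicity. Thus $D(\sigma)=\sum_jD_j$, and $v_j$ is the conditional mean of $|D_j|^2$ given the $\chi(p)$ with $p\le Y$.

We first show that some $v_j$ is large. For an integer $J\ge1$, let $B_J(r)$ be the part of $B(r)$ with $m\le Y^J$, and put $R\coloneqq Y^{4C_0J}$. Since $m^{-2\eps}\geq e^{-2}$ for $m\le Y$, Corollary \ref{sieve}(ii) gives
$$ \sum_r\frac{|B_J(r)|^2}rV\left(\frac rX\right)\gg1\qquad(Y^{C_0J}\le X\le Y^{C_0J+1}) $$
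for every value of $\chi$. Here $X\le\sqrt R$ and $|B_J(r)|^2\ll Y^{2J}r$, so the terms with $r>R$ are negligible. Integrating against $dX/X$ gives
$$ \sum_{r\le R}\frac{|B_J(r)|^2}r\gg\frac1\eps. $$
On the other hand, Lemma \ref{elem}(ii) gives
$$ \E\sum_{r\le R}\frac{|B(r)-B_J(r)|^2}r\le e^{-J}\sum_{n\geq 1}\frac{|A(n)|^2}n\min\left(1,(R/n)^\eps\right)\ll\frac{Je^{-J}}\eps. $$
So for a suitable $c>0$, the inequality $\sum_{r\le R}|B(r)|^2/r\ge c/\eps$ fails with probability $O(Je^{-J})$. Let $J_*$ be the least $J$ for which it holds; then $\E J_*^2\ll1$. By the pigeonhole principle there is an index $j_*\le4C_0J_*$, depending only on the small primes, with $v_{j_*}\ge\eps^{-1}e^{-O(J_*)}$. Applying Lemma \ref{cw} conditionally on the small primes, we obtain
\begin{equation}\label{Dj}
\E\log|D_{j_*}|\ge\tfrac12\log\tfrac1\eps-O(1).
\end{equation}

It remains to pass from $D_{j_*}$ to the full sum. Only integers $n\ge Y^j$ occur in $D_j$, so $\|D_j\|_2\ll\eps^{-1/2}e^{-j}$. Hence $S\coloneqq\sum_j|D_j|$ satisfies $\E\log S\le\frac12\log\frac1\eps+O(1)$. Consider the function $G(\omega)\coloneqq\sum_jD_j\omega^j$ on the closed unit disc. By Cauchy's estimate, $|G|\ge2^{-j_*}|D_{j_*}|$ at some point of modulus $\frac12$. The function $\log(S/|G|)$ is non-negative and superharmonic, and the Poisson kernel at that point is at least $\frac13$. Therefore
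$$ \int_0^1\log|G(e(v))|\,dv\ge3\log|D_{j_*}|-3j_*\log2-2\log S. $$
Each $G(e(v))$ has the same law as $D(\sigma)$, since it arises by rotating every $\chi(p)$ with $p>Y$. Taking expectations and using \eqref{Dj} completes the proof.
\end{proof}

\section{Comparison with vertical shifts}\label{transfer-sec}

In this section $\eps$ and $T$ run through a sequence with
\begin{equation}\label{regime}
\eps\to0,\qquad\eps\log T\to\infty,
\end{equation}
and $t$ is uniformly distributed on $[T/4,T/2]$. For $\Re z>0$ put
$$ \mathcal L(z)\coloneqq\sqrt\eps\,L\left(\tfrac12+\eps z+it\right),\qquad\mathcal D(z)\coloneqq\sqrt\eps\,D\left(\tfrac12+\eps z\right). $$

\begin{proposition}[Comparison]\label{compare}
Fix finitely many $c_i\in\C$ and $z_i$ with $\Re z_i>0$, and fix $\lambda\in\C\setminus\R$. Then
$$ \E\frac1{\Re\sum_ic_i\mathcal L(z_i)-\lambda}-\E\frac1{\Re\sum_ic_i\mathcal D(z_i)-\lambda}\to0. $$
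\end{proposition}

The method of moments does not apply directly, because we do not know that the limiting law is determined by its moments. The next lemma replaces it. It is related to Kane's theorem on limited independence \cite{kane}, and its proof adapts the classical density criterion for determinacy in the moment problem.

\begin{lemma}\label{resolvent}
Fix $B\ge1$ and $\lambda\in\C\setminus\R$, and let $2\le Y=T^{o(1)}$. Let
$$ \mathcal X(\chi)=\Re\sum_rb_r(\chi)\chi(r), $$
where $r\le Y^B$ runs over $Y$-rough numbers and each $b_r$ is a linear combination of the $\chi(m)$ with $m\le Y^B$ and $m$ $Y$-smooth. Suppose that $\sum_r|b_r(\chi)|^2\le B$ for every $\chi$. Then
$$ \E(\mathcal X(\chi_t)-\lambda)^{-1}-\E(\mathcal X(\chi)-\lambda)^{-1}\to0. $$
\end{lemma}

\begin{proof}
Fix the values $\chi(p)$ for $p\le Y$, and work on the torus of the variables $\chi(p)$ with $Y<p\le Y^B$. Give the monomial $\prod\chi(p)^{\alpha_p}$ the degree $\sum|\alpha_p|$. Weissler's hypercontractive inequality for the Poisson semigroup \cite{weissler}, applied in each variable, gives
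\begin{equation}\label{hyper}
\|P\|_q\le(q-1)^{d/2}\|P\|_2\qquad(q\ge2,\ \deg P\le d).
\end{equation}
Let $\Delta$ be the Laplacian on the torus. By \eqref{hyper}, the class of trigonometric polynomials of degree $O(1)$ and norm $O(1)$ is closed under products. It is also closed under $\Delta$, and hence under $(P,P')\mapsto\nabla P\cdot\nabla P'$. It contains $\mathcal X$.

Put $\Psi\coloneqq(\mathcal X-\lambda)^{-1}$, which is bounded. By induction, $\Delta^j\Psi$ is a sum of $O_j(1)$ terms, each a power of $\Psi$ times a polynomial in this class. So $\|\Delta^j\Psi\|_2\ll_j1$, and the component $\Psi_n$ of degree $n$ satisfies $\|\Psi_n\|_2\ll_jn^{-j}$. For $n\ge2$, H\"older's inequality and \eqref{hyper} give
$$ \|(\mathcal X-\lambda)\Psi_n\|_2\le\|\mathcal X-\lambda\|_{2n}\|\Psi_n\|_{2n/(n-1)}\ll n^{B/2}\|\Psi_n\|_2\ll n^{-2}. $$
Given $\delta>0$, there is therefore $d=d(\delta,B,\lambda)$ such that some $G$ of degree at most $d$ satisfies $\|(\mathcal X-\lambda)G-1\|_2\le\delta$.

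We now make $G$ depend polynomially on the small primes. Let $\Pi$ be the projection onto degree at most $d$, and let $\mathcal S\coloneqq\Pi|\mathcal X-\lambda|^2\Pi$, acting on the range of $\Pi$. The optimal $G$ is $\mathcal S^{-1}\Pi(\mathcal X-\overline\lambda)$. By \eqref{hyper}, the spectrum of $\mathcal S$ lies in a fixed interval $[|\Im\lambda|^2,O(1)]$. Approximating $1/x$ on this interval, we find a polynomial $P_0$, depending only on $\delta,B,\lambda$, such that
$$ G\coloneqq P_0(\mathcal S)\Pi(\mathcal X-\overline\lambda) $$
satisfies $\|(\mathcal X-\lambda)G-1\|_2\le2\delta$ for all values of the small primes.

As functions of all the primes, $G$ and $|(\mathcal X-\lambda)G-1|^2$ are linear combinations of $\chi(h)\overline{\chi(l)}$ with $h,l\le Y^{O(1)}$. Their coefficients are $O(1)$, because their $L^1$ norms are. So for each of them, the means at $\chi_t$ and at $\chi$ differ by $O(Y^{O(1)}/T)=o(1)$. Since
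$$ |G-\Psi|\le|\Im\lambda|^{-1}\,|(\mathcal X-\lambda)G-1| $$
pointwise, the two means of $\Psi$ differ by $O_\lambda(\delta)+o(1)$. As $\delta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
The map $x\mapsto(x-\lambda)^{-1}$ is Lipschitz on $\R$, so we may make errors that are small in $L^2$.

We first truncate the series. Fix a smooth function $U$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\hat U(\omega)\coloneqq-\omega^{-1}\int U'(v)e^{\omega v}dv$. For a large constant $K$ and $s=\frac12+\eps z_i+it$, Mellin inversion on a line far to the right gives
$$ \sum_n\frac{A(n)}{n^s}U(\eps\log n-K)=\frac1{2\pi i}\int L(s+\eps\omega)e^{K\omega}\hat U(\omega)\,d\omega. $$
Move the contour to $\Re\omega=-\frac12\Re z_i$. The pole at $\omega=0$ contributes $L(s)$. The pole of $L$ contributes $O(e^{O(K/\eps)}/T)=o(1)$, by \eqref{regime}. By Lemma \ref{elem}(iii) and the rapid decay of $\hat U$, the new integral has $L^2$ norm $O(\eps^{-1/2}e^{-cK})$. Now define
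$$ U_1(v)\coloneqq U(v-K)\sum_ic_ie^{-z_iv},\qquad S(\chi)\coloneqq\sqrt\eps\sum_n\frac{A(n)\chi(n)}{\sqrt n}U_1(\eps\log n). $$
We have shown that $\sum c_i\mathcal L(z_i)-S(\chi_t)$ has $L^2$ norm $O(e^{-cK})+o(1)$. The same holds for $\sum c_i\mathcal D(z_i)-S(\chi)$, by Lemma \ref{elem}(ii).

Next we put $S$ into the form required by Lemma \ref{resolvent}. Let $J$ be a large constant, and set
$$ Y\coloneqq e^{1/(J^2\eps)},\qquad M\coloneqq Y^J,\qquad R\coloneqq M^{2C_0}. $$
Write $n=mr$ with $m$ $Y$-smooth and $r$ $Y$-rough, and define
$$ S'(\chi)\coloneqq\sum_{r\ge R}b_r(\chi)\chi(r),\qquad b_r(\chi)\coloneqq\sqrt{\frac\eps r}\,U_1(\eps\log r)\sum_{m\le M}\frac{A(mr)\chi(m)}{\sqrt m}. $$
We claim that $\E|S(\chi)-S'(\chi)|^2\ll_K1/J$. There are three contributions.
\begin{itemize}
\item The terms with $n<MR$ contribute $O(\eps\log(MR))=O(1/J)$.
\item For $m\le M$ and $r\geq R$, we have $U_1(\eps\log n)-U_1(\eps\log r)\ll1/J$. These terms contribute $O_K(1/J^2)$.
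\item Suppose that $n\ge MR$ and $m>M$. Then $m$ has a divisor in $(M,MY]$. So the sum of $\log p$ over the prime powers $p^a\mid n$ with $p\le Y$ and $p^a\le M^2$ is at least $J\log Y$. By Corollary \ref{sieve}(i), these terms contribute
$$ \ll_K\frac1{J\log Y}\sum_{p\le Y}\sum_{a\ge1}\frac{\log p}{p^a}\ll\frac1J. $$
\end{itemize}
This proves the claim. Both sums have length $T^{o(1)}$, so the mean value theorem for Dirichlet polynomials gives the same bound at $\chi_t$.

Finally, apply Corollary \ref{sieve}(ii) to each of the $O(K/\eps)$ dyadic ranges of $r$. This gives $\sum_r|b_r(\chi)|^2\ll_{K,J}1$ for every $\chi$, so Lemma \ref{resolvent} applies to $\Re S'$. Letting $J\to\infty$ and then $K\to\infty$ gives the proposition.
\end{proof}

\section{Zeroes off the critical line}\label{final-sec}

\subsection{Proof of Theorem \ref{zeroes}}

If the theorem fails, there is a sequence obeying \eqref{regime} along which
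\begin{equation}\label{few}
N_f\left(\tfrac12+\eps,T\right)=o(T/\eps).
\end{equation}
On any compact subset of $\Re z>0$, Lemma \ref{elem} shows that $\E|\mathcal L(z)|^2$ and $\E|\mathcal D(z)|^2$ are eventually $O(1/\Re z)$. By Cauchy's formula and Montel's theorem, the laws of $\mathcal L$ and $\mathcal D$ are tight for locally uniform convergence. Pass to a subsequence along which both converge. Stieltjes transforms determine laws on $\R$. So Proposition \ref{compare} and the Cram\'er--Wold theorem show that the two limits have the same law. Let $\mathcal F$ be a random holomorphic function with this law, and put
$$ \mathcal J(z)\coloneqq\E\log|\mathcal F(z)|. $$

We claim that
\begin{equation}\label{jensen}
\mathcal J(z)=-\tfrac12\log\Re z+O(1)
\end{equation}
uniformly for $\Re z>0$. The law of $\mathcal D$ is invariant under vertical translations, so $\mathcal J(z)$ depends only on $\Re z$. The upper bound follows from $\E|\mathcal F(z)|^2\ll1/\Re z$. For the lower bound, the variables $\max(\log|\mathcal D(z)|,-B)$ are uniformly integrable for each fixed $B$. Passing to the limit and then letting $B\to\infty$ gives $\mathcal J(z)\ge\limsup\E\log|\mathcal D(z)|$. Proposition \ref{logmean} now yields \eqref{jensen}. In particular, $\mathcal F$ is almost surely not identically zero.

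Let $O$ be an open disc whose closure lies in $\Re z>1$. A given zero of $L$ produces a zero of $\mathcal L$ in $O$ only for $t$ in an interval of length $\ll_O\eps$. By \eqref{few}, the probability that $\mathcal L$ vanishes somewhere in $O$ tends to $0$. By Hurwitz's theorem, the functions that vanish somewhere in $O$, but not identically, form an open set. Hence $\mathcal F$ almost surely has no zero in $O$, and therefore none in $\Re z>1$.

It follows that $\log|\mathcal F|$ is almost surely harmonic in $\Re z>1$. By Fubini's theorem, $\mathcal J$ has the mean value property there, so it is harmonic too. As it depends only on $\Re z$, it is an affine function of $\Re z$. This contradicts \eqref{jensen}. \qed

\subsection{Series that are not square-integrable}

The remaining cases need only a classical argument.

\begin{proposition}\label{pole}
Let $\varphi(s)=\sum a_nn^{-s}$ have signature $(2,k,\pm1)$ with $k>1$, and suppose that it has a pole at $s=k$. Then $\varphi$ has infinitely many zeroes with $\Re s>k/2$.
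\end{proposition}

\begin{proof}
Suppose not. Littlewood's argument, by the Borel--Carath\'eodory and three circles theorems \cite[\S14.2]{titch}, gives $\varphi(\sigma+it)\ll t^\delta$ as $t\to+\infty$. This holds for every $\delta>0$, locally uniformly in $\sigma>k/2$. Let $s=\sigma+it$ with $X^2\le t\le2X^2$. Shifting the contour slightly to the left of $\omega=0$, we get
$$ \sum_n\frac{a_n}{n^s}e^{-n/X}=\frac1{2\pi i}\int\varphi(s+\omega)\Gamma(\omega)X^\omega\,d\omega\ll X^{2\delta}, $$
the residue at the pole of $\varphi$ being exponentially small. The mean value theorem for Dirichlet polynomials then gives $\sum_{n\le X}|a_n|^2n^{-2\sigma}\ll X^{4\delta}$. So $\sum|a_n|^2n^{-2\sigma}$ converges for every $\sigma>k/2$. By Cauchy--Schwarz, $\varphi$ converges absolutely for $\Re s>\frac{k+1}2$. Since $k>\frac{k+1}{2}$, this contradicts the pole at $s=k$.
\end{proof}

\subsection{Proofs of Corollary \ref{hecke-cor} and Theorem \ref{main}}

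By Hecke's correspondence \cite{hecke}, a series $\varphi$ of signature $(2,k,\pm1)$ comes from a function $f_0(z)=\sum_{n\ge0}a_ne^{\pi inz}$ with polynomially bounded coefficients and
$$ f_0(-1/z)=\pm(z/i)^kf_0(z). $$
Moreover $\varphi$ is entire exactly when $a_0=0$. The quotient $f_0/\theta^{2k}$ is $\Gamma(2)$-invariant. So $f(z)\coloneqq f_0(2z)$ satisfies condition (i) of admissibility with $\vartheta(z)=\theta(2z)$.

If $a_0=0$, then $f_0$ vanishes at the cusps $0$ and $\infty$. Its exponents at the remaining cusp $1$ lie in $\frac k4+\frac12\Z$, which does not contain $0$ when $k\notin\frac12\Z$. So $f$ is then a cusp form. Thus Theorem \ref{zeroes} applies if $k<1$ or $a_0=0$, and Proposition \ref{pole} applies otherwise. This proves Corollary \ref{hecke-cor}.

Finally, $\sum r_w(n)n^{-s}$ has signature $(2,w/2,1)$ and has a pole at $s=w/2$. For $0<w<2$ with $w\ne1$ we apply Corollary \ref{hecke-cor}, and for $w>2$ we apply Proposition \ref{pole}. By \eqref{Z-def}, this proves Theorem \ref{main}. \qed

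\end{document}
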